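\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,array}

\title[Canonical volumes in high canonical dimension]{A short proof of the volume bounds in canonical dimensions $n-1$ and $n-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\down}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\cdim}{can.dim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Chen, Jiang and Li bounded from below the canonical volume of a minimal $n$-fold of general type whose canonical image has dimension $n-1$ or $n-2$. We give a short proof of both of their theorems for all $n\geq 3$, based on Kawamata--Viehweg vanishing. It uses no extension theorem for pluricanonical forms, no classification of surfaces with small invariants and no result on $3$-folds. In particular, the Noether inequality in dimension $3$ is not needed. In canonical dimension $n-2$ the proof improves their bound for every $n\geq 6$, and the improved bound is optimal for $n=6,8,9,11$.
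\end{abstract}

\maketitle

\section{Introduction}

A basic task of explicit birational geometry is to find out how small the canonical volume of a variety of general type can be. In each dimension there is a positive lower bound (see \cite{HM}), and one expects to be able to compute it when the canonical map has fibers of small dimension. For a minimal variety $Y$ with $p_g(Y)\geq2$, write $\cdim(Y)$ for the dimension of the image of the canonical map.

\begin{question}
What is the infimum $v_{n,k}$ of $K_Y^n$ over all minimal projective $n$-folds $Y$ of general type with $\cdim(Y)=k$?
\end{question}

Kobayashi \cite{Kob} showed that $v_{n,n}=2$, and Chen \cite{Chen07} showed that $v_{3,2}=1$ and $v_{3,1}=\frac13$. The two main theorems of Chen, Jiang and Li \cite{CJL} treat $k=n-1$ and $k=n-2$ in all dimensions.

\begin{thm}[{\cite[Theorem 1.4]{CJL}}]\label{A}
Every minimal projective $n$-fold $Y$ of general type with $n\geq3$ and $\cdim(Y)=n-1$ satisfies
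$$K_Y^n\geq\begin{cases}
\frac{2}{n-1}&\text{if }3\leq n\leq5,\\[2pt]
\frac{1}{(n-1)^2}\big\lceil\frac{8(n-2)}{3}\big\rceil&\text{if }n\geq6.
\end{cases}$$
\end{thm}

\begin{thm}[{\cite[Theorem 1.5]{CJL}}]\label{B}
Every minimal projective $n$-fold $Y$ of general type with $n\geq3$ and $\cdim(Y)=n-2$ satisfies
$$K_Y^n\geq\begin{cases}
\frac13&\text{if }n=3,\\[2pt]
\frac{1}{(n-1)(n-2)}&\text{if }4\leq n\leq11,\\[2pt]
\frac{4n-14}{3(n-2)^3}&\text{if }n\geq12.
\end{cases}$$
\end{thm}

The proofs in \cite{CJL} cut $Y$ down to a surface or a $3$-fold, and compare $K_Y$ with the canonical divisor of its minimal model by Kawamata's extension theorem. Theorem~\ref{A} then rests on an inequality for surfaces with a genus $2$ pencil from \cite{CCJ}. Theorem~\ref{B} takes much more. Fibers with $(K^2,p_g)=(1,2)$ and $(1,1)$ are treated by separate inductions. The remaining low-dimensional cases are referred to \cite{Chen07}, where the $(1,1)$ fibers require Reid's plurigenus formula and an analysis of the bicanonical map. For $n\geq12$ the proof invokes the Noether inequality for $3$-folds \cite{CCJ}.

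Later, Chen, Esser and Wang \cite{CEW} proved the optimal form of Theorem~\ref{A}, by vanishing along a flag followed by a limiting argument for each residue of $n$ modulo $3$. Their result is $v_{n,n-1}=\lambda(n)$, where for a positive integer $c$ we put
$$\lambda(c)=\frac{6}{2c+(c\bmod 3)},\qquad (c\bmod 3)\in\{0,1,2\}.$$
Note that $\frac{3}{c+1}\leq\lambda(c)\leq\frac3c$.

We prove the following statement directly. Theorems~\ref{A} and~\ref{B} follow from it by comparing numbers.

\begin{thm}\label{main}
Let $Y$ be a minimal projective $n$-fold of general type, $n\geq3$.
\begin{enumerate}
\item If $\cdim(Y)=n-1$, then $K_Y^n\geq\lambda(n)$.
\item If $\cdim(Y)=n-2$, then
$$K_Y^n\geq\frac{\lambda(2n-2)}{n-1}\geq\frac{3}{(n-1)(2n-1)}.$$
\end{enumerate}
\end{thm}

Part (1) is the bound of \cite{CEW}. Part (2) is strictly stronger than Theorem~\ref{B} for $n\geq6$, and in that range we have not found it in the literature.

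The main simplification concerns part (2). The only delicate case is that of a fiber $F$ of the canonical map whose minimal model has $K^2=1$. The earlier proofs estimate the degree of $K_Y$ on a \emph{moving} curve of $F$, so they depend on which linear systems $F$ carries. We use instead the unique component $\Gamma$ of canonical degree one in a canonical divisor of $F$. The intersection number to be estimated turns out to be the \emph{coefficient} of $\Gamma$ in the restriction of $K_Y$. We bound it by producing a rational function with a pole of prescribed order along $\Gamma$. This takes one application of vanishing, whatever the values of $n$, $p_g(F)$ and $q(F)$.

The other ingredients have precedents. Lifting adjoint sections from a fiber and exploiting the round-up is Chen's method \cite{Chen03,Chen07}, extended to all dimensions in \cite[Theorem 2.1]{CEW}. Lemma~\ref{lift} is a coefficientwise version of it, and the inequality used for curves is the one in \cite{CEW}. The iteration in Step~1 of Subsection~\ref{surface} is modeled on \cite[Section 3]{Chen07}; for a coefficientwise comparison of the same kind on $3$-folds, see Yu \cite[Proposition 2.2]{Yu}. The congruence argument of Lemma~\ref{round}, which replaces the limiting arguments of \cite{CEW}, appears in a slightly different form in \cite[Lemma 2.4]{Yu}.

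Section~\ref{pre} lists the tools. Section~\ref{liftsec} proves the lifting lemma, and Section~\ref{vol} proves the three theorems above. Section~\ref{ex} points out that examples from \cite{CJL} attain the bound of Theorem~\ref{main}(2) in seven dimensions.

\section{Preliminaries}\label{pre}

The ground field is algebraically closed of characteristic $0$.

\subsection{Conventions and standard theorems}\

A normal projective variety is \emph{minimal} if it is $\bQ$-factorial and terminal and its canonical divisor is nef. Inequalities between $\bQ$-divisors are always meant \emph{coefficient by coefficient}, never up to linear equivalence. The coefficient of a prime divisor $\Gamma$ in $G$ is $\mult_\Gamma G$. For an integral divisor $G$, we identify the nonzero sections of $\OO(G)$ with the rational functions $\varphi$ such that $\dv\varphi+G\geq0$.

Besides resolution of singularities, Bertini's theorem, Kodaira's lemma and the basic theory of curves and surfaces, we use two results.

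\begin{thm}[{Kawamata--Viehweg vanishing, \cite[Theorem 2.64]{KM}}]\label{KV}
If $B$ is a nef and big $\bQ$-divisor with simple normal crossing support on a smooth projective variety $W$, then $H^i(W,K_W+\up B)=0$ for all $i>0$.
\end{thm}

\begin{thm}[{a special case of \cite[Theorem 3.3]{KM}}]\label{free}
If $S$ is a smooth minimal projective surface of general type, then $|mK_S|$ is base point free for all sufficiently large integers $m$.
\end{thm}

\subsection{A rounding lemma}

\begin{lem}\label{round}
Let $c$ be a positive integer and $u$ a positive rational number. If
$$(j+3)u\leq c+\down{ju}+1$$
for every integer $j\geq1$, then $1/u\geq\lambda(c)$.
\end{lem}

\begin{proof}
Write $u=p/q$ in lowest terms and choose $j\geq1$ with $jp\equiv-1\pmod q$. Then $\down{ju}+1=ju+\frac1q$, so the hypothesis reads $3p\leq cq+1$. If $3p\leq cq$, then $1/u\geq3/c\geq\lambda(c)$. Otherwise $3p=cq+1$. In that case $c\not\equiv0\pmod3$, and $q\geq2$ if $c\equiv1\pmod 3$. Hence
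$$u=\frac c3+\frac1{3q}\leq\frac c3+\frac{(c\bmod3)}{6}=\frac1{\lambda(c)},$$
as claimed.
\end{proof}

\section{The lifting lemma}\label{liftsec}

\subsection{Setting}\label{setting}\

Let $Y$ be a minimal $n$-fold of general type with $\cdim(Y)=k$, where $1\leq k<n$. Put
$$N=k+1.$$
Take a resolution $\pi:Y'\to Y$ such that $|K_{Y'}|=|M|+D'$, where $|M|$ is base point free and the fixed part $D'$ has simple normal crossing support. Choose general members $M_0,\dots,M_k\in|M|$, and fix the divisors
$$K_{Y'}=M_0+D',\qquad K_Y=\pi_*K_{Y'},\qquad L=\pi^*K_Y.$$
The support of $K_{Y'}$ has simple normal crossings, and $L$ is effective, nef and big. Since $Y$ is terminal, $K_{Y'}-L$ is effective and $\pi$-exceptional. No component of $M_0$ is $\pi$-exceptional, so
\begin{equation}\label{MLK}
M_0\leq L\leq K_{Y'}.
\end{equation}

The morphism defined by $|M|$ has $k$-dimensional image. Therefore $V=M_1\cap\dots\cap M_k$ is nonempty and disjoint from $M_0$. By Bertini's theorem, $V$ is smooth of pure dimension $n-k$ and transverse to all strata of $\Supp D'$. Let $F$ be a connected component of $V$, and put
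$$D=K_{Y'}|_F,\qquad Z=L|_F.$$
Then $0\leq Z\leq D$, and $D$ has simple normal crossing support. As $M_0|_F=0$, adjunction shows that $D$ is a canonical divisor of $F$.

The divisor $Z$ is nef. It is also big: $L$ is $\bQ$-linearly equivalent to the sum of an ample and an effective $\bQ$-divisor, and for general $M_1,\dots,M_k$ the support of the latter does not contain $F$. In particular, $F$ is of general type. Finally, $L$ and $M$ are nef and $L\geq M_0$, so
\begin{equation}\label{volume}
K_Y^n=L^n\geq L^{n-k}\cdot M^k\geq Z^{n-k}.
\end{equation}

\subsection{Bounding coefficients on the fiber}

\begin{lem}\label{lift}
Let $t$ be a positive integer and let $G$ be an integral divisor on $F$ with $G\leq D+\up{tZ}$. Then
$$\mult_\Gamma G\leq(t+N)\mult_\Gamma Z$$
for every prime divisor $\Gamma\subset F$ not contained in the base locus of $|G|$. In particular, $G\leq(t+N)Z$ if $|G|$ is base point free.
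\end{lem}

\begin{proof}
Put $P=K_{Y'}+\up{tL}+kM_0$. Transversality gives $P|_F=D+\up{tZ}$, and \eqref{MLK} gives $P\leq(t+N)K_{Y'}$.

The Koszul complex of $M_1,\dots,M_k$ resolves $\mathcal I_V(P)$ by direct sums of the line bundles
$$\OO_{Y'}\big(K_{Y'}+\up{tL+(k-i)M_0}\big),\qquad 1\leq i\leq k.$$
These have no higher cohomology by Theorem~\ref{KV}. Hence $H^1(Y',\mathcal I_V(P))=0$. As $F$ is a connected component of $V$, the restriction map $H^0(Y',P)\to H^0(F,D+\up{tZ})$ is surjective.

By assumption there is a rational function $\varphi$ on $F$ such that $\dv\varphi+G$ is effective and does not contain $\Gamma$. Then $\varphi\in H^0(F,D+\up{tZ})$, so $\varphi=\psi|_F$ for some $\psi\in H^0(Y',P)$. Thus $\dv\psi+(t+N)K_{Y'}\geq0$. Pushing this divisor forward to $Y$ and pulling it back, we get $\dv\psi+(t+N)L\geq0$. Restriction to $F$ gives
$$\dv\varphi+(t+N)Z\geq0.$$
Since $\mult_\Gamma(\dv\varphi)=-\mult_\Gamma G$, the lemma follows.
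\end{proof}

\section{Lower bounds for the canonical volume}\label{vol}

We keep the notation of Subsection~\ref{setting}.

\subsection{Canonical dimension $n-1$}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Here $N=n$ and $F$ is a curve of genus $g\geq2$. Put $u=1/\deg Z$. Given an integer $j\geq1$, let $t=\down{ju}+1$. Then $\deg(tZ)>j$, so $G=D+\up{tZ}$ has degree at least $2g+j-1\geq2g$. Hence $|G|$ is base point free, and $G\leq(t+n)Z$ by Lemma~\ref{lift}. Taking degrees gives
$$(j+3)u\leq n+\down{ju}+1.$$
By \eqref{volume} and Lemma~\ref{round}, $K_Y^n\geq1/u\geq\lambda(n)$.
\end{proof}

\subsection{Canonical dimension $n-2$}\label{surface}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Here $N=n-1$ and $F$ is a surface of general type. By \eqref{volume}, it is enough to prove that $Z^2\geq\lambda(2N)/N$. Let $\sigma:F\to F_0$ be the contraction onto the minimal model, and put
$$A=\sigma^*\sigma_*D\sim\sigma^*K_{F_0}.$$
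This is a nef and big integral divisor with $0\leq A\leq D$, and $D-A$ is $\sigma$-exceptional.

\medskip
\noindent\textbf{Step 1.} We have $A\leq NZ$.

By Theorem~\ref{free}, fix $m$ such that $|(m+i)A|$ is base point free for all $i\geq0$. Since $Z$ is big, Kodaira's lemma gives a positive integer $t$ and an integral divisor $A_0\sim mA$, not necessarily effective, with $A_0\leq tZ$. We claim that
$$A_0+iA\leq(t+iN)Z\qquad\text{for all integers }i\geq0.$$
If this holds for $i$, then $A_0+(i+1)A\leq D+\up{(t+iN)Z}$. The left side has a base point free linear system, so Lemma~\ref{lift} gives the claim for $i+1$. Now divide by $i$ and let $i\to\infty$.

\medskip
\noindent\textbf{Step 2.} Reduction to a single coefficient.

Since $Z$ and $A$ are nef, Step 1 yields
\begin{equation}\label{ZA}
Z^2\geq\frac{Z\cdot A}{N}\geq\frac{A^2}{N^2}.
\end{equation}
If $A^2\geq2$ we are done, because $\lambda(2N)\leq\frac{3}{2N}$.

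Assume from now on that $A^2=1$, so that $A\cdot D=1$. The degree of $A$ on each component of $D$ is a nonnegative integer. Hence $D$ has a component $\Gamma$ with
$$A\cdot\Gamma=1,\qquad\mult_\Gamma D=1,$$
and $A$ has degree $0$ on all the others. The curve $\Gamma$ is smooth, as $D$ has simple normal crossing support. Every $\bQ$-divisor $B$ supported on $\Supp D$ satisfies $\mult_\Gamma B=B\cdot A$. Putting $u=1/(Z\cdot A)$, we therefore have
$$\mult_\Gamma A=1,\qquad\mult_\Gamma Z=1/u.$$

\medskip
\noindent\textbf{Step 3.} We have $1/u\geq\lambda(2N)$.

Given an integer $j\geq1$, let $t=N+\down{ju}+1$. Since $N+ju<t$, there is a rational number $0<\varepsilon<1$ such that
$$s:=(1+\varepsilon)N+(j-\varepsilon)u<t.$$
Define
$$B=(1+\varepsilon)A+(j-\varepsilon)uZ,\qquad G=D+\up B+\Gamma.$$
The $\bQ$-divisor $B$ is nef and big and is supported on $\Supp D$. By Steps 1 and 2 and the nefness of $Z$,
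$$B\leq sZ,\qquad\mult_\Gamma B=j+1,\qquad B\cdot\Gamma\geq1+\varepsilon.$$
We check that Lemma~\ref{lift} applies to $G$, $t$ and $\Gamma$.

First, $B\leq tZ$, and the coefficient of $\Gamma$ in $tZ$ is strictly larger than the integer $\mult_\Gamma B$. Thus $\up B+\Gamma\leq\up{tZ}$, that is, $G\leq D+\up{tZ}$.

Second, the effective $\bQ$-divisor $\up B-B$ does not contain $\Gamma$. Hence $\up B\cdot\Gamma\geq B\cdot\Gamma>1$, and so $\up B\cdot\Gamma\geq2$. By adjunction $G|_\Gamma\sim K_\Gamma+\up B|_\Gamma$, and Riemann--Roch gives
$$h^0(\Gamma,G|_\Gamma)\geq g(\Gamma)+1>0.$$
Every section of $G|_\Gamma$ extends to $F$, because $H^1(F,D+\up B)=0$ by Theorem~\ref{KV}. Therefore $\Gamma$ is not contained in the base locus of $|G|$.

Since $\mult_\Gamma G=j+3$, Lemma~\ref{lift} now gives
\begin{equation}\label{key}
(j+3)u\leq t+N=2N+\down{ju}+1.
\end{equation}
By Lemma~\ref{round}, $Z\cdot A=1/u\geq\lambda(2N)$. Together with \eqref{ZA}, this proves $Z^2\geq\lambda(2N)/N$.
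\end{proof}

\begin{rem}
If $p_g(F)=2$, an inequality of the shape \eqref{key} can also be obtained from the genus $2$ canonical pencil of $F$, as is done for $n=3$ in \cite{Chen07}. The point of Step 3 is that no pencil is needed.
\end{rem}

\subsection{Comparison of the constants}

\begin{proof}[Proof of Theorem~\ref{A}]
We apply Theorem~\ref{main}(1). For $n=3,4,5$ we have $\lambda(n)=1,\frac23,\frac12$, which equals $\frac2{n-1}$. For $n=6,7,8,9$ we have $\lambda(n)=\frac12,\frac25,\frac13,\frac13$, which exceeds the required value $\frac{11}{25},\frac{14}{36},\frac{16}{49},\frac{19}{64}$ respectively. For $n\geq10$,
$$\lambda(n)\geq\frac3{n+1}>\frac{8n-14}{3(n-1)^2}\geq\frac1{(n-1)^2}\Big\lceil\frac{8(n-2)}3\Big\rceil,$$
where the middle inequality amounts to $n^2-12n+23>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
We apply Theorem~\ref{main}(2). For $n=3$ and $n=4$ it gives $\lambda(4)/2=\frac13$ and $\lambda(6)/3=\frac16$. For $n\geq5$ we have $\frac3{2n-1}\geq\frac1{n-2}$, which settles $5\leq n\leq11$. For $n\geq12$, put $k=n-2\geq10$. Then
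$$\frac{3}{(n-1)(2n-1)}=\frac3{(k+1)(2k+3)}>\frac{4k-6}{3k^3}=\frac{4n-14}{3(n-2)^3},$$
because $9k^3-(4k-6)(k+1)(2k+3)=k^2(k-8)+18k+18>0$.
\end{proof}

\begin{rem}
The canonical image has degree at least $p_g(Y)-k$, so $V$ has at least that many components. Summing over them in \eqref{volume} multiplies both bounds of Theorem~\ref{main} by $p_g(Y)-k$. Variants of Theorems~\ref{A} and~\ref{B} with a different dependence on $p_g(Y)$ are given in \cite[Section 5]{CJL}; we do not reprove those here.
\end{rem}

\section{Examples attaining the bounds}\label{ex}

Nothing in this section is used in the proofs above. Theorem~\ref{main}(1) is optimal for every $n$ by \cite[Theorem 1.1]{CEW}. For part (2), consider the general weighted hypersurfaces in the following table, where $1^a$ stands for $a$ weights equal to $1$. By \cite[Section 6]{CJL}, each has canonical singularities, ample canonical divisor, canonical dimension $n-2$ and the stated volume. A crepant $\bQ$-factorial terminalization, which exists by \cite{BCHM}, is then a minimal $n$-fold with the same volume and canonical dimension.

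\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|c|c|}
\hline
$n$&hypersurface&$K^n$&bound in Theorem~\ref{B}\\ \hline
3&$Y_{16}\subset\bP(1^2,2,3,8)$&$1/3$&$1/3$\\ \hline
4&$Y_{42}\subset\bP(1,2,2,6,8,21)$&$1/6$&$1/6$\\ \hline
5&$Y_{30}\subset\bP(1^4,4,6,15)$&$1/12$&$1/12$\\ \hline
6&$Y_{36}\subset\bP(1^5,5,7,18)$&$2/35$&$1/20$\\ \hline
8&$Y_{50}\subset\bP(1^7,7,10,25)$&$1/35$&$1/42$\\ \hline
9&$Y_{56}\subset\bP(1^8,8,11,28)$&$1/44$&$1/56$\\ \hline
11&$Y_{70}\subset\bP(1^{10},10,14,35)$&$1/70$&$1/90$\\ \hline
\end{tabular}
\end{center}
\medskip

In every row $K^n=\lambda(2n-2)/(n-1)$. So, besides the known values for $n\leq5$, we obtain
$$v_{6,4}=\frac2{35},\qquad v_{8,6}=\frac1{35},\qquad v_{9,7}=\frac1{44},\qquad v_{11,9}=\frac1{70}.$$
We make no claim of optimality in the other dimensions.

\end{document}
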